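\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bv}{\mathrm{bv}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

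\begin{document}

\title[Factorization and primariness]{Factorization and primariness in
Bourgain--Rosenthal--Schechtman spaces over Haar system Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Haar system Hardy space $Y$, let $Y_\alpha$, $\omega\le\alpha<\omega_1$, be the
Bourgain--Rosenthal--Schechtman spaces obtained in $Y$ by alternating disjoint and independent
sums. For every $Y$ and every $\alpha$, we show that the identity on $Y_\alpha$ factors through
$T$ or $\Id-T$ for each bounded operator $T$, and through each $T$ with large diagonal. This
extends a theorem of Konstantos and Speckhofer, who treated $\alpha=\omega$ under an additional
hypothesis on $Y$, and it answers a question of Konstantos and Motakis. We then prove that all
infinite-dimensional spaces $R^p_\alpha$, $1<p<\infty$, are primary. Thus, for $p\ne2$, the space
$L^p$ has uncountably many mutually non-isomorphic primary complemented subspaces.
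\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies operators on \emph{transfinitely iterated independent sums} in Haar system
Hardy spaces. For a bounded operator $T$ on such a space $E$, we ask whether the identity
\emph{factors through} $T$, that is, whether bounded operators $A$ and $B$ complete the diagram
\[
\begin{tikzcd}
E \arrow{r}{\Id} \arrow[swap]{d}{B} & E\\
E \arrow{r}{T} & E \arrow[swap]{u}{A}
\end{tikzcd}
\]
Questions of this kind come from the study of \emph{primary} spaces: those $E$ for which, in any
decomposition $E=E_1\oplus E_2$, one summand is isomorphic to $E$. Classical examples are
$\ell^p$ \cite{Pe} and $L^p$ \cite{Ma}, $1\le p<\infty$. Two properties have been isolated from
this line of work.

\begin{dfn}
A Banach space $E$ has the \emph{primary factorization property} if the identity factors through
$T$ or through $\Id-T$ for each bounded operator $T$ on $E$. A basis $(e_n)$ of $E$ has the
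\emph{factorization property} if the identity factors through each $T$ with
\emph{$\delta$-large diagonal} for some $\delta>0$, meaning that $|e_n^*(Te_n)|\ge\delta$ for
all~$n$.
\end{dfn}

By Dosev and Johnson \cite{DJ}, the first property holds exactly when the set $\mathcal M_E$ of
operators through which the identity does not factor is an ideal, and $\mathcal M_E$ is then the
largest proper ideal of $\cB(E)$. It yields primariness when Pe{\l}czy\'nski's decomposition
method applies, for instance if $E$ is isomorphic to $\ell^p(E)$; see \cite{AK} for a recent
account. The second property originates in work of Andrew \cite{An}. Lechner and Speckhofer
\cite{LS} established both in all Haar system Hardy spaces in which the Rademacher sequence is
weakly null. This class contains $L^p$, $1\le p<\infty$, and dyadic $H^1$.

Bourgain, Rosenthal and Schechtman \cite{BRS} constructed complemented subspaces $R_\alpha^p$,
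$\alpha<\omega_1$, of $L^p$, $1<p<\infty$, by taking disjoint sums at successor ordinals and
independent sums at limit ordinals. For $p\ne2$ these spaces fall into uncountably many
isomorphism classes, which were determined by Alspach \cite{Al}. The first infinite-dimensional
one, $R^p_\omega$, is isomorphic to Rosenthal's space $X_p$ \cite{Ro}, which is primary by a
theorem of Johnson and Odell \cite{JO}. Konstantos and Motakis \cite{KM1} proved both
factorization properties for $R_\omega^p$. Konstantos and Speckhofer \cite[Theorem~1.3]{KS}
replaced $L^p$ by any Haar system Hardy space $Y$ in which the Rademacher sequence is weakly null.
Their result for the independent sum $Y_\omega$ is our starting point.

For higher ordinals, Konstantos and Motakis \cite{KM2} proved the factorization property of the
standard basis of the mean zero part $R_\alpha^{p,0}$ of $R^p_\alpha$, for limit $\alpha$. They
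left open whether the primary factorization property holds for a cofinal set of $\alpha$. The
hierarchy was recently extended to rearrangement-invariant and Hardy spaces by Konstantos, Motakis
and Speckhofer \cite{KMS}. We denote its members by $Y_\alpha$ (Definition~\ref{dfn:space}). Our
main result covers all of them.

\begin{thm}\label{thm:main}
Let $\omega\le\alpha<\omega_1$. There is a constant $C$, depending only on $\alpha$, such that the
following hold for every Haar system Hardy space $Y$ and every bounded operator $T$ on $Y_\alpha$.
\begin{enumerate}[(i)]
\item The identity factors through $T$ or through $\Id-T$, with $\|A\|\|B\|\le C$.
\item If $T$ has $\delta$-large diagonal with respect to the canonical basis, then the identity
factors through $T$, with $\|A\|\|B\|\le C/\delta$.
\end{enumerate}
If $\alpha=\omega^\beta$ for some $\beta\ge1$, then any $C>2$ will do. In all cases,
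$\mathcal M_{Y_\alpha}$ is the largest proper ideal of $\cB(Y_\alpha)$.
\end{thm}

Part (i) answers the question from \cite{KM2}. Already for $\alpha=\omega$, the theorem removes
the hypothesis on the Rademacher sequence from \cite{KS} and lowers the general constant in (ii)
from $4/\delta$ to $2/\delta$, up to an arbitrarily small error. In $L^p$ we can go on to
primariness.

\begin{thm}\label{thm:primary}
For $1<p<\infty$ and $\omega\le\alpha<\omega_1$, the space $R_\alpha^p$ is primary. Consequently,
for $p\ne2$, there are uncountably many mutually non-isomorphic primary complemented subspaces
of~$L^p$.
\end{thm}

We do not prove that $Y_\alpha$ is primary for general $Y$. In particular, our argument for
Theorem~\ref{thm:primary} does not cover $L^1$ or $H^1$.

The proof of Theorem~\ref{thm:main} follows the pattern of successive reductions used in
\cite{LMMS,LS,KS,KM2}, with random signs as introduced by Lechner \cite{Le}. Three points require
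new arguments. First, we diagonalize after deleting small exceptional sets, so that no weak
convergence is needed. Second, since the basis may be conditional, we stabilize diagonal entries
in a variation norm, by a Ramsey argument on forests. Third, we handle the signs of a large
diagonal by a transfinite form of the Gamlen--Gaudet construction \cite{GG}.
Sections~\ref{sec:prelim}--\ref{sec:embeddings} set up the spaces and their embeddings,
Sections~\ref{sec:diag}--\ref{sec:positive} contain the reductions, and
Theorem~\ref{thm:primary} is proved in Section~\ref{sec:primary}.

\section{Preliminaries}\label{sec:prelim}

We collect here what we need about forests, Haar system Hardy spaces and factorizations. All
Banach spaces are real.

\subsection{Notation and basic definitions}
A \emph{forest} is a countable partially ordered set $\cT$ without infinite chains in which the
predecessors of each node form a chain. We write $|t|$ for the number of predecessors of $t$, and
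$\cT_{>t}=\{u:u>t\}$. Minimal nodes are \emph{roots}, and immediate successors are
\emph{children}. A subset is \emph{initial} if it contains the predecessors of its elements. An
\emph{embedding} is a map $\varphi$ such that $s\le t$ if and only if $\varphi(s)\le\varphi(t)$.
Ranks are defined recursively by
\[
\rk\cT=\sup\{\rho(t)+1:t\in\cT\},\qquad \rho(t)=\rk\cT_{>t},\qquad \rk\emptyset=0.
\]
Each subset of a forest is a forest with its own rank function, and a forest cannot embed into one
of smaller rank. Every ordinal below $\rk\cT$ is the rank of a node. Applying this to the forests
$\cT_{>t}$, we see by induction that, for $J\subset[0,\rk\cT)$,
\begin{equation}\label{eq:otp}
\rk\{t\in\cT:\rho(t)\in J\}=\text{order type of }J.
\end{equation}

Write an ordinal $\gamma>0$ in Cantor normal form,
$\gamma=\omega^{\beta_1}+\dots+\omega^{\beta_k}$ with $\beta_1\ge\dots\ge\beta_k$. Put
$k(\gamma)=k$, $\gamma_0=0$ and $\gamma_j=\omega^{\beta_1}+\dots+\omega^{\beta_j}$. The $j$th
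\emph{layer} of a forest of rank $\gamma$ is $\{t:\gamma_{j-1}\le\rho(t)<\gamma_j\}$. The first
layer contains all maximal nodes, and the index of the layer is nonincreasing along chains.

We call $\cT$ \emph{thin} if each of the forests $\cT$ and $\cT_{>t}$ that has successor rank has
exactly one root. The main examples are the forests $\cT_\alpha$ of rank $\alpha$:
$\cT_0=\emptyset$, the forest $\cT_{\beta+1}$ is a new root followed by $\cT_\beta$, and
$\cT_\lambda$ is the disjoint union of the $\cT_\beta$, $\beta<\lambda$, for limit $\lambda$. In a
disjoint union, nodes from different summands are incomparable.

\begin{lem}\label{lem:forest}
Let $\cT$ be a forest and let $\cS$ be a thin forest with $\rk\cS\le\rk\cT$.
\begin{enumerate}[(i)]
\item Let $\lambda\le\rk\cT$ be a limit ordinal. For countably many $\delta_i<\lambda$ and
$L_i\in\mathbb N$, there are pairwise incomparable $u_i\in\cT$ with $\rho(u_i)=\delta_i$ and
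$|u_i|\ge L_i$.
\item There is an embedding $\cS\to\cT$ that preserves the ranks of nodes.
\item Let $\rk\cS$ be a limit ordinal and $L\colon\cS\to\mathbb N$. An embedding
$\varphi\colon\cS\to\cT$ with $|\varphi(s)|\ge L(s)$ can be built by recursion on $|s|$ with the
following freedom. Along with $\varphi(s)$ we obtain a set $\cR_s'\subset\cT_{>\varphi(s)}$ of
rank $\rho(s)$. We may choose any $\cR_s\subset\cR'_s$ of the same rank, and then
$\varphi(\cS_{>s})\subset\cR_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $v_1,v_2,\dots$ successively so that $\delta_i+L_i\le\rho(v_i)<\lambda$ and
$\rho(v_i)>\rho(w)$ for each of the finitely many $w$ with $\rho(w)<\lambda$ and $w\le v_j$ for
some $j<i$. These nodes are pairwise incomparable. Take a chain starting at or after $v_i$ whose
nodes have ranks $\delta_i+L_i,\dots,\delta_i+1,\delta_i$, and let $u_i$ be its last node.

(iii) Suppose that $\cR_s$ has been chosen. If $\rho(s)$ is a successor, map the only child $r$ of
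$s$ to a node whose rank in $\cR_s$ is $\rho(r)$. If $\rho(s)$ is a limit, use (i) in $\cR_s$ to
map the children $r$ of $s$ to pairwise incomparable nodes whose ranks in $\cR_s$ are $\rho(r)$.
In both cases put $\cR'_r=(\cR_s)_{>\varphi(r)}$. The roots of $\cS$ are treated as in the limit
case, with $\cT$ in place of $\cR_s$. In the limit case, $r$ begins a finite chain
$r=r_0<\dots<r_n$ in which $r_{i+1}$ is the only child of $r_i$ and $\rho(r_n)$ is zero or a
limit. There we also require $|\varphi(r)|\ge\max_iL(r_i)$. Every node lies in such a chain, so
$|\varphi(s)|\ge L(s)$ for all $s$.

(ii) Use the same recursion with $\cR_s=\cR'_s$, ignoring $L$. If $\rk\cS$ is a successor, treat
the only root as in the successor case.
\end{proof}

For a function $f$ from a forest to a normed space, put
\[
\|f\|_{\bv}=\sup\Bigl\{\|f(t_1)\|+\sum_{i=1}^{n-1}\|f(t_{i+1})-f(t_i)\|:\ t_1<\dots<t_n\Bigr\}.
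\]
This norm does not increase under restriction to a subset. If $\|f(t)\|\le\eta$ for all $t$ and
$f$ changes its value fewer than $n$ times along each chain, then $\|f\|_{\bv}\le2n\eta$.

\subsection{Haar system Hardy spaces}
Let $\|\cdot\|_X$ be a norm on the dyadic step functions on $[0,1)$ such that $\|f\|_X$ depends
only on the distribution of $|f|$ and $\|1\|_X=1$. We use the following facts from
\cite{LMMS,LS}; see \cite[Proposition~2.2 and Lemma~2.3]{KS}. We have
$\|f\|_{L^1}\le\|f\|_X\le\|f\|_{L^\infty}$, and $|f|\le|g|$ implies $\|f\|_X\le\|g\|_X$. The
conditional expectation with respect to a finite partition into finite unions of dyadic intervals
is a contraction for $\|\cdot\|_X$.

Let $\mathbf r=(r_I)$ be a family of symmetric random signs, indexed by the dyadic intervals,
which are either all equal ($\mathbf r$ is \emph{constant}) or \emph{independent}. The
\emph{Haar system Hardy space} $Y=X_0(\mathbf r)$ is the completion of the span of the Haar
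functions $h_I$ under
\[
\Bigl\|\sum a_Ih_I\Bigr\|_Y=\Bigl\|\,\E_r\Bigl|\sum r_Ia_Ih_I\Bigr|\,\Bigr\|_X.
\]
For constant $\mathbf r$ this is the norm of $X$. For independent $\mathbf r$ it is equivalent to
the $X$-norm of the square function. We fix such a space $Y$ and assume nothing else about it.

\subsection{Operators and factorization}
As in \cite{LMMS,KS}, an operator $S$ \emph{factors through $T$ with constant $C$ and error
$\eta$} if $\|S-ATB\|\le\eta$ for some $A,B$ with $\|A\|\|B\|\le C$. The factorization is
\emph{projectional} if also $AB=\Id$; in that case $\Id-S$ factors through $\Id-T$ with the same
constant and error. If no error is mentioned it is zero, and ``constant $C^+$'' means every
constant larger than $C$.

If $R$ factors (projectionally) through $S$ with constant $C_1$ and error $\eta_1$, and $S$
through $T$ with $C_2$ and $\eta_2$, then $R$ factors (projectionally) through $T$ with $C_1C_2$
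and $\eta_1+C_1\eta_2$. If $c\,\Id$ factors through $T$ with constant $C$ and error $\eta<|c|$,
then a Neumann series shows that $\Id$ factors through $T$ with constant $C/(|c|-\eta)$.

\section{Iterated independent sums of Haar system Hardy spaces}\label{sec:spaces}

In this section we attach a space to every forest and estimate its diagonal operators.

Equip $\Omega_\cT=\{\pm1\}^\cT$ with the uniform product measure $\PP$, and let $\eps_t$ be the
coordinates. Put $\cF_t=\sigma(\eps_s:s<t)$ and $\eps_F=\prod_{t\in F}\eps_t$ for finite $F$. A
family $d=(d_t)_{t\in\cT}$ of functions is \emph{predictable} if each $d_t$ is
$\cF_t$-measurable. The norm $\|\cdot\|_X$ is defined, through distributions, for all functions of
finitely many coordinates.

\begin{dfn}\label{dfn:space}
The space $Y_\cT$ is the completion of the set of finite sums $x=\sum_ta_t\eps_t$, with $(a_t)$
predictable, under the norm
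\[
\|x\|=\Bigl\|\,\E_r\Bigl|\sum_tr_ta_t\eps_t\Bigr|\,\Bigr\|_X,
\]
where $(r_t)$ is constant or independent according to $\mathbf r$. For $\alpha\ge\omega$ we put
$Y_\alpha=Y_{\cT_\alpha}$.
\end{dfn}

Let $\cD_t$ be the set of pairs $K=(t,\Gamma_K)$, where $\Gamma_K$ is an atom of $\cF_t$. Put
$h_K=\chi_{\Gamma_K}\eps_t$ and $|K|=\PP(\Gamma_K)=2^{-|t|}$. The functions $h_K$ form the
\emph{canonical basis} of $Y_\cT$, with coordinate functionals $\langle h_K,\cdot\rangle/|K|$,
where $\langle f,x\rangle=\E fx$. For predictable $d$, we write $d_K$ for the value of $d_t$ on
$\Gamma_K$.

If we list the nodes so that predecessors come first and replace the $\eps_t$ by the Rademacher
functions in this order, $Y_\cT$ becomes a subspace of $Y$. The forest $\cT_\omega$ consists of
disjoint chains of lengths $1,2,\dots$, so $Y_\omega$ and its basis are those of \cite{KS}; see
\cite[Lemma~3.2]{KS}. For $X=L^p$ and constant $\mathbf r$, we have $Y_\alpha=R_\alpha^{p,0}$.

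For predictable $d$, define $M_dh_K=d_Kh_K$, and let $\|d\|_{\bv}$ be the supremum over
$\Omega_\cT$ of the $\bv$-norms of $t\mapsto d_t$. The next lemma is the forest version of a
familiar estimate for Haar multipliers; compare \cite{SU,LS} and \cite[Section~4]{KS}.

\begin{lem}\label{lem:mult}
Let $d$ be predictable. If $0\le d\le1$ and $d$ is nonincreasing along chains, then
$\|M_d\|\le1$. In general, $\|M_d\|\le2\|d\|_{\bv}$.
\end{lem}

\begin{proof}
For independent $\mathbf r$ the basis is $1$-unconditional, and both claims follow. Let
$\mathbf r$ be constant, and suppose first that $d$ is nonincreasing with values in $\{0,1\}$. Fix
a finite initial set $F$, let $\cG=\sigma(d_s\eps_s:s\in F)$, and let $K\in\cD_t$ with $t\in F$.
If $d_K=1$, then $d_s=1$ on $\Gamma_K$ for all $s\le t$, so $h_K$ is $\cG$-measurable. If $d_K=0$,
then changing the sign of $\eps_t$ on $\Gamma_K$ preserves $\PP$ and every $d_s\eps_s$, while it
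sends $h_K$ to $-h_K$. Thus $M_dh_K=\E(h_K\mid\cG)$ in both cases, and $\|M_d\|\le1$. The first
claim now follows from $d=\int_0^1\chi_{[d>\lambda]}\,d\lambda$.

For the second, let $V=\|d\|_{\bv}<\infty$. Let $p_t$ and $n_t$ be the sums of the positive and
the negative parts of the increments of $d$ along the chain $\{s:s\le t\}$, starting from the
value $0$. Then $d=(V-n)-(V-p)$, and both terms are predictable, nonincreasing, and take values in
$[0,V]$.
\end{proof}

In particular, the $h_K$ form a monotone Schauder basis when the sets $\cD_t$ are listed with
predecessors first. For $x=\sum a_s\eps_s$, the sum over $s\le t$ has norm at most $\|x\|$, and
its norm is unchanged if $\eps_t$ is replaced by $-\eps_t$. Hence
$\|a_t\|_{L^1}\le\|a_t\|_X\le\|x\|$. Together with $\|\cdot\|_X\le\|\cdot\|_{L^\infty}$, this
gives
\begin{equation}\label{eq:level}
\sum_{K\in\cD_t}|\langle h_K,x\rangle|\le\|x\|,\qquad
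|\langle h_K,x\rangle|\le\frac{|K|}{\|h_K\|}\|x\|,\qquad
\Bigl\|\sum_{K\in\cD_t}c_Kh_K\Bigr\|\le\max_K|c_K|.
\end{equation}
The \emph{diagonal} of a bounded operator $T$ is the predictable family $d$ given by
$d_K=\langle h_K,Th_K\rangle/|K|$. By \eqref{eq:level}, $|d|\le\|T\|$. The \emph{mean diagonal}
of $T$ is
\[
\tau_T(t)=\E d_t=\sum_{K\in\cD_t}\langle h_K,Th_K\rangle,\qquad t\in\cT.
\]

\section{Embeddings and projections on $Y_\cT$}\label{sec:embeddings}

We now describe the operators used in all reductions. They play the role of the operators
associated with faithful Haar systems in \cite{KS} and with distributional embedding schemes in
\cite{KM2}.

\begin{dfn}
An \emph{adapted embedding} of $\cS$ into $\cT$ is a family of maps
$\nu_s\colon\Omega_\cT\to\cT$, $s\in\cS$, each with finite range, such that $[\nu_s=u]\in\cF_u$
for all $s$ and $u$, and such that $s\mapsto\nu_s$ is an embedding at every point of $\Omega_\cT$.
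\end{dfn}

Every ordinary embedding is adapted. Given an adapted embedding $\nu$ and predictable signs
$\theta=(\theta_u)_{u\in\cT}$, put $\xi_s=\theta_{\nu_s}\eps_{\nu_s}$. Let $\cB_s$ be the set of
those $K=(u,\Gamma_K)$ with $\Gamma_K\subset[\nu_s=u]$. The finite sets $\cB_s$ are pairwise
disjoint, the atoms $\Gamma_K$, $K\in\cB_s$, partition $\Omega_\cT$, and
$\xi_s=\sum_{K\in\cB_s}\theta_Kh_K$. For $r<s$, the function $\xi_r$ is constant on each of these
atoms. Hence $\cB_s$ splits into sets $\cB_I$, $I\in\cD_s$, according to the values of
$(\xi_r)_{r<s}$, and
\[
b_I:=h_I\bigl((\xi_r)_{r\in\cS}\bigr)=\sum_{K\in\cB_I}\theta_Kh_K.
\]
This splitting depends only on the signs $\theta_K$ with $K\in\cB_r$, $r<s$. Define
\[
Bh_I=b_I,\qquad Ax=\sum_I\frac{\langle b_I,x\rangle}{|I|}\,h_I.
\]
Thus $Ah_K=\theta_K|K||I|^{-1}h_I$ if $K\in\cB_I$, and $Ah_K=0$ if $K$ lies in no $\cB_I$.

\begin{pro}\label{pro:AB}
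The signs $\xi_s$ are independent and symmetric. The operator $B\colon Y_\cS\to Y_\cT$ is an
isometry, $A\colon Y_\cT\to Y_\cS$ is a contraction, and $AB=\Id$.
\end{pro}

\begin{proof}
For a finite nonempty $F\subset\cS$, the product $\xi_F=\prod_{s\in F}\xi_s$ is a finite sum of
terms
\[
\prod_{s\in F}\chi_{[\nu_s=\varphi(s)]}\,\theta_{\varphi(s)}\,\eps_{\varphi(s)},
\qquad\varphi\colon F\to\cT\text{ an embedding}.
\]
If $s$ is maximal in $F$, such a term is odd in the variable $\eps_{\varphi(s)}$. So $\E\xi_F=0$,
which proves the first claim. It follows that the $b_I$ are orthogonal with $\E b_I^2=|I|$, so
$AB=\Id$. It also follows that $B$ is an isometry: the nodes $\nu_s$ are distinct at each point,
so we may replace $r_{\nu_s}$ by $r_s$ when computing the norm.

If $F$ is not a chain, it has two maximal elements. For $K\in\cD_u$, the image of at least one of
them under $\varphi$ is not $\le u$, and therefore $\E h_K\xi_F=0$. The functions $\xi_F$ with $F$
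a nonempty chain have the same span as the $b_I$. We conclude that $BAh_K$ is the conditional
expectation of $h_K$ given all the $\xi_s$.

Let $x=\sum_ua_u\eps_u$ be a finite sum, and put $x_s=a_{\nu_s}\eps_{\nu_s}$. This is the part of
$x$ supported by $\cB_s$, so only finitely many $x_s$ are nonzero, and $Ax_s$ is the part of $Ax$
supported by $\cD_s$. For a $\sigma$-algebra $\cG$ generated by finitely many $\xi_s$ and large
enough, we have $BAx=\E(x\mid\cG)$ and $BAx_s=\E(x_s\mid\cG)$ for all $s$. The first identity
gives $\|Ax\|\le\|x\|$ for constant $\mathbf r$. For independent $\mathbf r$, the second one and
Jensen's inequality give
\[
\|Ax\|=\Bigl\|\E_r\Bigl|\sum_sr_sBAx_s\Bigr|\Bigr\|_X
\le\Bigl\|\E_r\Bigl|\sum_sr_sx_s\Bigr|\Bigr\|_X\le\|x\|.
\]
The last step holds because, at each point, the $x_s$ form a subfamily of the $a_u\eps_u$.
\end{proof}

When no signs are specified, we take $\theta=1$. Next we show that the first layer contains a
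complemented copy of the whole space. Let $Q_j$ be the basis projection onto the span of the $h_K$
belonging to nodes of the $j$th layer. By Lemma~\ref{lem:mult}, $\|Q_j\|\le2$. Put $C_1=1$ and
$C_k=2k^2$ for $k\ge2$.

\begin{lem}\label{lem:first}
Let $\cT$ be thin of limit rank $\alpha$, and let $k=k(\alpha)$. There are operators $V,W$ on
$Y_\cT$ with $VW=\Id$, $Q_1W=W$ and $\|V\|\|W\|\le C_k$.
\end{lem}

\begin{proof}
For $k=1$ take $V=W=\Id$. Otherwise write $\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_k}$, and
let $\cS_j$ be the union of the layers $j,\dots,k$. It is an initial subset of $\cT$, so
$Q_jY_\cT\subset Y_{\cS_j}\subset Y_\cT$. It is thin, of limit rank
$\omega^{\beta_j}+\dots+\omega^{\beta_k}$. The nodes of the $j$th layer of $\cT$ have rank less
than $\omega^{\beta_j}\le\omega^{\beta_1}$ in $\cS_j$.

The disjoint union $\cS$ of $\cS_1,\dots,\cS_k$ is thin of rank $\alpha$. Define
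$\iota\colon Y_\cT\to Y_\cS$ by placing $Q_jx$ in the $j$th summand, and
$\pi\colon Y_\cS\to Y_\cT$ by adding the $k$ components. Then $\pi\iota=\Id$, $\|\iota\|\le2k$ and
$\|\pi\|\le k$. Let $A,B$ be associated with a rank-preserving embedding $\cS\to\cT$, and put
$V=\pi A$ and $W=B\iota$. The range of $W$ involves only nodes of rank less than
$\omega^{\beta_1}$, so $Q_1W=W$.
\end{proof}

\section{Diagonalization and level-wise stabilization}\label{sec:diag}

In this section $\cT$ is a thin forest of limit rank. We first reduce an arbitrary operator to a
diagonal one, and then to a diagonal operator whose entries are constant on each $\cD_t$.

We need a second moment estimate of the kind used in \cite{Le,Sp}. Let $\|T\|\le1$, fix
$u\in\cT$, and put $a_{KL}=\langle h_K,Th_L\rangle$ for $K,L\in\cD_u$. For any signs $\theta_L$,
\eqref{eq:level} shows that the numbers $|\sum_L\theta_La_{KL}|$, $K\in\cD_u$, are at most
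$|K|/\|h_K\|$ and have sum at most $1$. Averaging the sum of their squares over $\theta$ gives
$\sum a_{KL}^2\le|K|/\|h_K\|$. In the same way, the numbers $|\sum_K\theta_Ka_{KL}|$ are at most
$\|h_L\|$ and have sum at most $1$, so $\sum a_{KL}^2\le\|h_L\|$. Since $\|h_K\|$ is the same for
all $K\in\cD_u$, the geometric mean of these bounds is
\begin{equation}\label{eq:HS}
\sum_{K,L\in\cD_u}a_{KL}^2\le2^{-|u|/2}.
\end{equation}

\begin{pro}\label{pro:diag}
Let $T$ be a bounded operator on $Y_\cT$ and let $\eta>0$. There are a bounded diagonal operator
$D$ and an embedding $\varphi\colon\cT\to\cT$ such that $D$ projectionally factors through $T$
with constant $1+\eta$ and error $\eta$, and $|\tau_D(s)-\tau_T(\varphi(s))|\le\eta$ for all $s$.
\end{pro}

\begin{proof}
We may assume that $\|T\|\le1$ and $\eta<1/4$, and it suffices to prove the estimates with fixed
multiples of $\eta$. List the nodes as $s_1,s_2,\dots$, predecessors first. Then $\cD_{s_n}$ has
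at most $2^{n-1}$ elements, each with $|I|\ge2^{1-n}$. Put $\eta_n=32^{-n}\eta$ and
$\delta_n=4^{-n}\eta_n^2$. By Lemma~\ref{lem:forest}(iii), there is an embedding $\varphi$ such
that the nodes $u_n=\varphi(s_n)$ satisfy
\[
2^n\delta_n^{-1}2^{-|u_n|}\le\eta_n,\qquad 2^{1-|u_n|/2}\le\delta_n.
\]

\smallskip\noindent\textit{Step 1: Exceptional sets and signs.}
We choose sets $N_n\in\cF_{u_n}$ and signs $\theta_{u_n}$ by induction on $n$. The sets define the
predictable, nonincreasing family $m_u=\prod_{n:\,u_n\le u}(1-\chi_{N_n})$. With the notation of
Section~\ref{sec:embeddings} for $\varphi$ and $\theta$, put
\[
\cC_I=\{K\in\cB_I:m_K=1\},\qquad \tilde b_I=M_mb_I=\sum_{K\in\cC_I}\theta_Kh_K.
\]
At stage $n$, the functions $\tilde b_J$ with $J\in\cD_{s_j}$, $j<n$, are known. They give fewer
than $2^n$ linear functionals on the span of $\{h_K:K\in\cD_{u_n}\}$, of the form
\[
f(x)=\langle\tilde b_J,Tx\rangle\qquad\text{or}\qquad f(x)=\langle x,T\tilde b_J\rangle.
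\]
By \eqref{eq:level}, each satisfies $\sum_{K\in\cD_{u_n}}|f(h_K)|\le1$. Let $N_n$ be the union of
those $\Gamma_K$, $K\in\cD_{u_n}$, for which $|f(h_K)|>\delta_n$ for one of these functionals.
Each $f$ contributes at most $\delta_n^{-1}$ atoms, so $\PP(N_n)\le\eta_n$.

The sets $\cC_I$, $I\in\cD_{s_n}$, are now determined. Put
$d_I=|I|^{-1}\sum_{K\in\cC_I}\langle h_K,Th_K\rangle$, and choose the signs $\theta_K$,
$K\in\cD_{u_n}$, independently at random. For $I,I'\in\cD_{s_n}$ with $I\ne I'$, consider
\[
f(\tilde b_I),\qquad\langle\tilde b_I,T\tilde b_{I'}\rangle,\qquad
\langle\tilde b_I,T\tilde b_I\rangle-|I|d_I.
\]
The first has second moment $\sum_{K\in\cC_I}f(h_K)^2\le\delta_n$. The other two are sums of terms
$\theta_K\theta_La_{KL}$ with $K\ne L$, so by \eqref{eq:HS} their second moments are at most
$2^{1-|u_n|/2}\le\delta_n$. There are at most $4^n$ of these random variables. Hence we can fix
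signs for which all of them have modulus at most $\eta_n$.

\smallskip\noindent\textit{Step 2: The diagonal operator.}
Let $A,B$ be associated with $\varphi$ and $\theta$, and put $M=M_m$ and $D=M_d$. We have
$\langle h_I,AMTMBh_J\rangle=\langle\tilde b_I,T\tilde b_J\rangle$. So for $I\in\cD_{s_i}$ and
$J\in\cD_{s_j}$,
\[
|\langle h_I,(AMTMB-D)h_J\rangle|\le\eta_{\max(i,j)}.
\]
At most $4^n$ pairs $(I,J)$ have $\max(i,j)=n$, and for these $|I||J|\ge4^{-n}$. Since $h_I$ and
$\langle h_J,\cdot\rangle$ have norm at most $1$,
\[
\|AMTMB-D\|\le\sum_n16^n\eta_n=\eta.
\]
Moreover, $\tau_D(s_n)$ is the sum of the $\langle h_K,Th_K\rangle$ over those $K\in\cD_{u_n}$
with $m_K=1$. It therefore differs from $\tau_T(u_n)$ by at most $\PP(m_{u_n}=0)\le\eta$.

\smallskip\noindent\textit{Step 3: Making the factorization projectional.}
The operator $(AM)(MB)=AMB$ is diagonal, with entries $\mu_I=\PP(\supp\tilde b_I)/|I|$. Let
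$I\in\cD_{s_n}$. If $s_n$ is a root, then $0\le1-\mu_I\le\eta_n$. Otherwise let $J$ be the index
at the immediate predecessor of $s_n$ with $\Gamma_I\subset\Gamma_J$. Then
$\supp\tilde b_I=[\tilde b_J=e]\setminus N_n$ for a sign $e$, and $[\tilde b_J=e]$ has half the
measure of $\supp\tilde b_J$. Hence $0\le\mu_J-\mu_I\le2^n\eta_n$. It follows that
$\|1-\mu\|_{\bv}\le\eta$, and $\|\Id-AMB\|\le2\eta$ by Lemma~\ref{lem:mult}. The operators
$A'=(AMB)^{-1}AM$ and $B'=MB$ satisfy $A'B'=\Id$, $\|A'\|\|B'\|\le1+4\eta$ and
$\|A'TB'-D\|\le5\eta$.
\end{proof}

The second reduction rests on a Ramsey lemma. For related results on colourings of well-founded
trees, see Causey and Doebele \cite{CD}. What we need in addition is control of the variation.

\begin{lem}\label{lem:ramsey}
Let $\cR$ be a forest of rank at least $\gamma>0$, let $k=k(\gamma)$, and let $f$ map $\cR$ into
the unit ball of a finite-dimensional normed space $E$. For each $\eta>0$ there are
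$\cS\subset\cR$ of rank $\gamma$ and $z_1,\dots,z_k$ in the unit ball of $E$ such that
$\|f-z\|_{\bv}\le\eta$ on $\cS$, where $z=z_j$ on the $j$th layer of $\cS$.
\end{lem}

\begin{proof}
We use induction on $\gamma$, for all $E$ at once. By \eqref{eq:otp} we may assume that
$\rk\cR=\gamma$. The case $\gamma=1$ is trivial. It suffices to obtain a bound $C(k)\eta$.

Suppose that $k\ge2$, and write $\gamma=\gamma'+\omega^{\beta_k}$ with $\gamma'=\gamma_{k-1}$. The
last layer $\cR'$ has rank $\omega^{\beta_k}<\gamma$. For each $t\in\cR'$, the inductive
hypothesis gives $\cS_t\subset\cR_{>t}$ of rank $\gamma'$ and vectors
$z_1(t),\dots,z_{k-1}(t)$. Apply it once more, to the function
\[
t\mapsto(z_1(t),\dots,z_{k-1}(t),f(t))\in\ell^\infty_k(E)
\]
on $\cR'$. This gives $\cS'\subset\cR'$ of rank $\omega^{\beta_k}$ and a vector $(z_1,\dots,z_k)$.
Let $\cS$ be the union of $\cS'$ and of the sets $\cS_t$ for $t$ maximal in $\cS'$. Then $\cS$ has
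rank $\gamma$, its last layer is $\cS'$, and its other layers are the unions of the corresponding
layers of the $\cS_t$. The norm $\|f-z\|_{\bv}$ is at most $\eta$ on $\cS'$ and at most
$\eta+2(k-1)\eta$ on each $\cS_t$. Every chain in $\cS$ is a chain in $\cS'$ followed by a chain
in one $\cS_t$, so $\|f-z\|_{\bv}\le(2k+1)\eta$ on $\cS$.

Now suppose that $\gamma=\omega^\beta$ with $\beta\ge1$. We claim that for each $\delta<\gamma$
there is $\delta'<\gamma$ such that every subset of $\cR$ of rank $\delta'$ contains a set of rank
at least $\delta$ on which $\|f-y\|_{\bv}\le2\eta$ for a single $y$ in the unit ball. If $\beta$
is a limit, take $\delta'=\omega^{\beta'}\ge\delta$ with $\beta'<\beta$ and use the inductive
hypothesis. If $\beta=\beta'+1$, choose $n$ with $\delta\le\omega^{\beta'}n$. Choose $N$ so large
that, among any $N$ points of the unit ball, some $n$ lie within $\eta/(2n)$ of one point $y$ of
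the ball. Put $\delta'=\omega^{\beta'}N$, apply the inductive hypothesis, and keep $n$ layers
whose vectors lie within $\eta/(2n)$ of such a $y$. By \eqref{eq:otp} their union has rank
$\omega^{\beta'}n$, and the claim follows.

Take $\delta_i\uparrow\gamma$ and pairwise incomparable nodes $u_i$ with $\rho(u_i)=\delta_i'$.
The claim gives sets $\cS_i\subset\cR_{>u_i}$ and vectors $y_i$. Infinitely many $y_i$ lie within
$\eta$ of one point $z_1$ of the ball. The union of the corresponding $\cS_i$ has rank $\gamma$,
and $\|f-z_1\|_{\bv}\le3\eta$ on it.
\end{proof}

\begin{pro}\label{pro:stab}
Let $D$ be a bounded diagonal operator on $Y_\cT$ and let $\eta>0$. There is an embedding
$\varphi\colon\cT\to\cT$ such that, for $c(t)=\tau_D(\varphi(t))$, the operator $M_c$ is bounded
and projectionally factors through $D$ with constant $1$ and error $\eta$.
\end{pro}

\begin{proof}
We may assume that $D=M_d$ with $|d|\le1$. For an embedding $\varphi$ and signs $\theta$, the
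operator $ADB$ is diagonal, and its entry at $I\in\cD_t$ is the mean of $d_{\varphi(t)}$ over
$\supp b_I$. Expanding in Walsh functions, we get $ADB=M_{\hat d}$, where
\begin{equation}\label{eq:walsh}
\hat d_t=\E d_{\varphi(t)}+\sum_{s<t}\ \sum_{\max F=s}g_F(\varphi(t))\,\eps_F,
\qquad g_F(w)=\E(d_w\xi_F).
\end{equation}
The inner sum runs over the $2^{|s|}$ chains $F$ with largest element $s$.

Choose $\eta_s>0$ with $\sum_s2^{|s|}\eta_s\le\eta/6$. For $\rho(s)>0$, put $k_s=k(\rho(s))$ and
choose $L(s)$ with $k_s2^{|s|}2^{-L(s)/2}\le\eta_s$. For maximal nodes put $L(s)=1$. We construct
$\varphi$ by Lemma~\ref{lem:forest}(iii) and choose the signs at the same time.

Suppose that $u=\varphi(s)$, the set $\cR_s'$, and the signs $\theta_{\varphi(r)}$ for $r<s$ have
been chosen. If $\rho(s)=0$, put $\theta_u=1$. Otherwise apply Lemma~\ref{lem:ramsey} to
\[
f(w)=\E(d_w\mid\eps_v:v\le u),\qquad w\in\cR'_s,
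\]
which takes values in the unit ball of a finite-dimensional $L^\infty$ space. We obtain
$\cR_s\subset\cR'_s$ of rank $\rho(s)$ and functions $z_1,\dots,z_{k_s}$, bounded by $1$, with
$\|f-z\|_{\bv}\le\eta_s$ on $\cR_s$. For a chain $F$ with $\max F=s$,
\[
\E(z_j\xi_F)=\sum_{K\in\cD_u}\theta_K\,\E\bigl(z_j\xi_{F\setminus\{s\}}h_K\bigr).
\]
This sum has $2^{|u|}$ terms of modulus at most $2^{-|u|}$. For random signs $\theta_K$, its
expected modulus is at most $2^{-|u|/2}$. By the choice of $L(s)$, we can fix $\theta_u$ so that
$\sum_F\sum_j|\E(z_j\xi_F)|\le\eta_s$. Since $g_F(w)=\E(f(w)\xi_F)$, and the indicator of a layer
has $\bv$-norm at most $2$, we get $\|g_F\|_{\bv}\le3\eta_s$ on $\cR_s$.

This completes the construction. As $\varphi(\cT_{>s})\subset\cR_s$, the predictable family which
equals $g_F(\varphi(t))\eps_F$ for $t>s$ and zero elsewhere has $\bv$-norm at most $3\eta_s$. By
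\eqref{eq:walsh}, $\|\hat d-c\|_{\bv}\le\eta/2$. Lemma~\ref{lem:mult} gives
$\|ADB-M_c\|\le\eta$.
\end{proof}

\section{Reduction to a scalar operator}\label{sec:scalar}

We now combine the preceding results. Throughout this section and the next, until the proof of
Theorem~\ref{thm:main}, $\cT$ is thin of limit rank
$\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_k}$, written in Cantor normal form.

\begin{thm}\label{thm:scalar}
Let $T$ be a bounded operator on $Y_\cT$ and let $\eta>0$. There is a node $u$ in the first layer
such that $\tau_T(u)\,\Id$ projectionally factors through $T$ with constant $C_k+\eta$ and
error~$\eta$.
\end{thm}

\begin{proof}
Proposition~\ref{pro:diag} gives $D$ and $\varphi_1$. Proposition~\ref{pro:stab}, applied to $D$,
gives $\varphi_2$ and the bounded function $c=\tau_D\circ\varphi_2$. By Lemma~\ref{lem:ramsey}
and scaling, there are $\cS\subset\cT$ of rank $\alpha$ and scalars $z_1,\dots,z_k$ with
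$\|c-z\|_{\bv}\le\eta$ on $\cS$. Let $\psi\colon\cT\to\cS$ be a rank-preserving embedding. Regard
it as a map into $\cT$, with associated operators $A,B$. Then $AM_cB=M_{c\circ\psi}$. Since $\psi$
respects layers, this operator is within $2\eta$ of $Z=\sum_jz_jQ_j$.

Thus $Z$ projectionally factors through $T$ with constant $1+\eta$ and error $4\eta$. The
operators of Lemma~\ref{lem:first} satisfy $VZW=z_1\Id$. Hence $z_1\Id$ projectionally factors
through $T$ with constant $C_k(1+\eta)$ and error $4C_k\eta$.

The embedding $\varphi=\varphi_1\varphi_2\psi$ satisfies $|\tau_T(\varphi(t))-z_1|\le2\eta$ for
all $t$ in the first layer. It maps at least one such $t$ into the first layer. Otherwise it would
map all maximal nodes, and hence all of $\cT$, into the initial set formed by the other layers.
That is impossible, since this set has rank $\omega^{\beta_2}+\dots+\omega^{\beta_k}<\alpha$. Put
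$u=\varphi(t)$ for such a $t$. As $\eta$ was arbitrary, the proof is complete.
\end{proof}

\begin{thm}\label{thm:pfp}
Let $T$ be a bounded operator on $Y_\cT$.
\begin{enumerate}[(i)]
\item The identity factors through $T$ or through $\Id-T$ with constant $(2C_k)^+$.
\item If $|\tau_T|\ge\delta>0$ on the first layer, then the identity factors through $T$ with
constant $(C_k/\delta)^+$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c=\tau_T(u)$ be given by Theorem~\ref{thm:scalar} for a small $\eta$. Then $c\,\Id$ factors
through $T$ and $(1-c)\Id$ factors through $\Id-T$, both with constant $C_k+\eta$ and error
$\eta$. One of $c$ and $1-c$ is at least $1/2$, and in (ii) we have $|c|\ge\delta$. A Neumann
series finishes the proof.
\end{proof}

\section{Reduction to positive diagonal}\label{sec:positive}

The mean of a large diagonal may vanish, because the entries can have both signs. For independent
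$\mathbf r$ we can correct the signs by an isometric multiplier, and Theorem~\ref{thm:pfp}(ii)
gives the constant $(C_k/\delta)^+$. In general we select entries of one sign by stopping times,
in the spirit of \cite{GG}. It will be enough to succeed with probability close to $1/2$ along
each chain.

\begin{lem}\label{lem:GG}
Let $\cR$ be a thin forest of rank $\omega^\beta$, $\beta\ge1$, let $\kappa$ be a predictable
family of signs on $\cR$, and let $\eta>0$. There are a sign $e$ and an adapted embedding $\nu$ of
$\cR$ into itself such that
\[
\PP(\kappa_{\nu_s}=e\text{ for all }s\le t)\ge\tfrac12-\eta,\qquad t\in\cR.
\]
\end{lem}

\begin{proof}
For an arbitrary forest $\cU$ with predictable signs $\kappa$, a sign $e$ and
$0<\gamma\le\rk\cU$, put
\[
V_e(\gamma)=\sup_\nu\ \inf_{t\in\cS}\ \PP(\kappa_{\nu_s}=e\text{ for all }s\le t),
\qquad V_e(0)=1.
\]
Here $\cS$ is a thin forest of rank $\gamma$, and $\nu$ runs over the adapted embeddings of $\cS$
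into $\cU$. The value does not depend on $\cS$, since thin forests of equal rank embed into each
other.

Let $\rho(u)\ge\gamma$. If we fix the coordinates $\eps_v$, $v\le u$, then $\kappa$ becomes a
predictable family on $\cU_{>u}$. Denote the resulting value by $V_e(\gamma,u)$; it is a function
of $(\eps_v)_{v\le u}$. We record three inequalities:
\begin{align}
V_e(\gamma)&\ge\E V_e(\gamma,u),\label{eq:V1}\\
V_e(\gamma+1)&\ge\E\bigl(\chi_{[\kappa_u=e]}V_e(\gamma,u)
+\chi_{[\kappa_u\ne e]}V_e(\gamma+1,u)\bigr)\quad\text{if }\rho(u)>\gamma,\label{eq:V2}\\
V_e(\lambda)&\ge\inf_i\E V_e(\delta_i,u_i).\label{eq:V3}
\end{align}
In \eqref{eq:V3}, the $\delta_i$ increase strictly to $\lambda$, and the $u_i$ are pairwise
incomparable with $\rho(u_i)\ge\delta_i$. For \eqref{eq:V1}, choose a nearly optimal embedding
into $\cU_{>u}$ for each of the finitely many values of $(\eps_v)_{v\le u}$. Together these form
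an adapted embedding into $\cU$. For \eqref{eq:V2}, do the same, except that on the set
$[\kappa_u=e]\in\cF_u$ we send the root to $u$ and embed only the remaining nodes into
$\cU_{>u}$. For \eqref{eq:V3}, let $\cS$ be the disjoint union of the $\cT_{\delta_i}$, and embed
the $i$th summand into $\cU_{>u_i}$ as in \eqref{eq:V1}.

Let $\oplus$ denote the natural sum of ordinals. It is commutative and strictly increasing in each
variable, and $(\gamma+1)\oplus\gamma'=(\gamma\oplus\gamma')+1$. We claim that
\begin{equation}\label{eq:Vsum}
V_+(\gamma_+)+V_-(\gamma_-)\ge1\qquad\text{whenever }\rk\cU\ge\gamma_+\oplus\gamma_-.
\end{equation}
We prove this by induction on $\gamma_+\oplus\gamma_-$, for all $\cU$ and $\kappa$. It is clear if
one of the ordinals is zero.

Suppose that one of them, say $\gamma_-$, is a limit, and let $\delta_i\uparrow\gamma_-$. The
ordinals $\gamma_+\oplus\delta_i$ increase strictly to a limit ordinal which is at most $\rk\cU$.
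So there are pairwise incomparable $u_i$ with $\rho(u_i)=\gamma_+\oplus\delta_i$. By the inductive
hypothesis and \eqref{eq:V1},
\[
\E V_-(\delta_i,u_i)\ge1-\E V_+(\gamma_+,u_i)\ge1-V_+(\gamma_+),
\]
and \eqref{eq:V3} gives \eqref{eq:Vsum}.

Suppose that $\gamma_\pm=\gamma'_\pm+1$, and take $u$ with
$\rho(u)=(\gamma_+'\oplus\gamma_-')+1$. By the inductive hypothesis, both
$V_+(\gamma'_+,u)+V_-(\gamma_-,u)$ and $V_+(\gamma_+,u)+V_-(\gamma'_-,u)$ are at least $1$
everywhere. Adding the inequalities \eqref{eq:V2} for the two signs gives \eqref{eq:Vsum}.

Finally, let $\cU=\cR$ and $\delta_i\uparrow\omega^\beta$. Since
$\delta_i\oplus\delta_i<\omega^\beta$, there are pairwise incomparable $u_i$ of rank
$\delta_i\oplus\delta_i$. By \eqref{eq:Vsum}, one sign $e$ satisfies $\E V_e(\delta_i,u_i)\ge1/2$
for infinitely many $i$. Then $V_e(\omega^\beta)\ge1/2$ by \eqref{eq:V3}.
\end{proof}

\begin{thm}\label{thm:fp}
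If $T$ is a bounded operator on $Y_\cT$ with $\delta$-large diagonal, then the identity factors
through $T$ with constant $(8C_k/\delta)^+$, and with constant $(2/\delta)^+$ if $k=1$.
\end{thm}

\begin{proof}
Let $d$ be the diagonal of $T$, let $\kappa=\operatorname{sign}d$, and let $0<\eta<1/2$. We first
define a thin initial set $\cS\subset\cT$ of rank $\alpha$, with first layer $\cS^1$, an adapted
embedding $\nu$ of $\cS$ into $\cT$, and signs $e_u$ for $u\in\cS^1$.

If $k=1$, put $\cS=\cT$, take $e$ and $\nu$ from Lemma~\ref{lem:GG}, and put $e_u=e$. If $k\ge2$,
the nodes $\ell$ of rank exactly $\omega^{\beta_1}$ are pairwise incomparable. Let $\cS$ consist
of all nodes of rank at least $\omega^{\beta_1}$, together with the sets $\cT_{>\ell}$. Passing to
$\cS$ changes no ranks, and $\cS^1=\bigcup_\ell\cT_{>\ell}$. For each $\ell$ and each value of
$(\eps_v)_{v\le\ell}$, apply Lemma~\ref{lem:GG} in $\cT_{>\ell}$. This defines $\nu_u$ and the
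$\cF_u$-measurable sign $e_u$ for $u>\ell$. Put $\nu_s=s$ for $s\in\cS\setminus\cS^1$.

In both cases $e_u$ is constant along chains in $\cS^1$, we have $e_{\nu_s}=e_s$, and
\begin{equation}\label{eq:success}
\PP(\kappa_{\nu_r}=e_s\text{ for all }r\in\cS^1\text{ with }r\le s)\ge\tfrac12-\eta,
\qquad s\in\cS^1.
\end{equation}
Define a predictable family $m$ on $\cT$ as follows. Put $m_u=0$ if $u\notin\cS^1$, or if there is
$r\in\cS^1$ with $\nu_r\le u$ and $\kappa_{\nu_r}\ne e_u$. Otherwise put $m_u=e_u$. Along a chain,
$m$ becomes nonzero at most once and returns to zero at most once. By Lemma~\ref{lem:mult},
$M=M_m$ has norm at most $4$, and at most $1$ if $k=1$. For $s\in\cS^1$, the product
$m_{\nu_s}d_{\nu_s}$ is at least $\delta$ on the event in \eqref{eq:success}, and zero elsewhere.

Choose the signs $\theta_K$, $K\in\cB_s$, by recursion on $|s|$. When we reach $s$, the sets
$\cB_I$, $I\in\cD_s$, are determined. The average of $\sum_{I\in\cD_s}\langle b_I,TMb_I\rangle$
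over these signs is
\[
\sum_{K\in\cB_s}m_K\langle h_K,Th_K\rangle=\E(m_{\nu_s}d_{\nu_s}).
\]
Fix signs for which the sum is at least its average. With the associated operators $A,B$, the
operator $T'=ATMB$ on $Y_\cS$ then satisfies $\tau_{T'}\ge\delta(\frac12-\eta)$ on $\cS^1$. By
Theorem~\ref{thm:pfp}(ii), the identity on $Y_\cS$ factors through $T'$. Since $\cT$ embeds into
$\cS$, the identity on $Y_\cT$ factors through the identity on $Y_\cS$ with constant $1$.
Multiplying the constants and letting $\eta\to0$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For limit $\alpha$, apply Theorems~\ref{thm:pfp} and~\ref{thm:fp} to $\cT_\alpha$. Let
$\alpha=\lambda+n$, with $\lambda$ a limit and $n\ge1$. Then $\cT_\alpha$ is a chain of $n$ nodes
followed by $\cT_\lambda$. Let $\Gamma$ run through the $2^n$ atoms determined by this chain. For
$x\in Y_\lambda$, the functions $\chi_\Gamma x$ have equal norms and add up to $x$, so
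$2^{-n}\|x\|\le\|\chi_\Gamma x\|\le\|x\|$. By Lemma~\ref{lem:mult}, $Y_\alpha$ is the direct sum
of the $2^n$ spaces $\chi_\Gamma Y_\lambda$ and $2^n-1$ lines, with constants depending only
on~$n$.

Fix one $\Gamma$, put $Bx=\chi_\Gamma x$, and let $A$ be the basis projection onto
$\chi_\Gamma Y_\lambda$ followed by $B^{-1}$. Then $AB=\Id$, and the diagonal entries of $ATB$ are
among those of $T$. By the limit case, the identity on $Y_\lambda$ factors through $T$ or
$\Id-T$, and through $T$ if $T$ has large diagonal.

It remains to factor the identity on $Y_\alpha$ through the identity on $Y_\lambda$. The disjoint
union of $2^{n+1}$ copies of $\cT_\lambda$ is thin of rank $\lambda$, so it embeds into
$\cT_\lambda$. By Proposition~\ref{pro:AB}, the direct sum of $2^{n+1}$ copies of $Y_\lambda$, and
hence $Y_\alpha$, is isomorphic to a complemented subspace of $Y_\lambda$, with constants
depending only on $n$. The statement about $\mathcal M_{Y_\alpha}$ follows from (i) and
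\cite[Proposition~5.1]{DJ}.
\end{proof}

\section{Primariness}\label{sec:primary}

In this section $X=L^p$, $1<p<\infty$, and $\mathbf r$ is constant. Thus $Y_\cT$ is the closed
span in $L^p(\Omega_\cT)$ of the $\eps_F$, where $F$ is a nonempty chain. We write
$E\lesssim E'$ if $E$ is isomorphic to a complemented subspace of $E'$, and $E\sim E'$ if the two
spaces are isomorphic.

Our aim is to show that $Y_\alpha$ absorbs all its complemented subspaces. Following the idea of
Johnson and Odell \cite{JO} for $X_p$, we replace the $\ell^p$-sum in the decomposition method by
a $(p,2)$-sum; see also \cite{Al}. A given projection acts on such a sum after a change of
density, as in Johnson and Jones \cite{JJ}. The main task is to show that the sum formed with the
new density is still complemented in a space of the same rank.

We use three known results. In (b) and (c), $p>2$ and $1/q=1-2/p$.
\begin{enumerate}[(a)]
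\item The orthogonal projection $Q$ onto $Y_\alpha$ is bounded on $L^p(\Omega_{\cT_\alpha})$ for
$1<p<\infty$; see \cite{BRS} and \cite[Section~3]{KM2}.
\item For independent mean zero $f_n$, the norm $\|\sum f_n\|_p$ is equivalent to the maximum of
$(\sum\|f_n\|_p^p)^{1/p}$ and $(\sum\|f_n\|_2^2)^{1/2}$, with constants depending only on $p$
\cite{Ro}.
\item If $U$ is bounded on $L^p$ and $0\le w\in L^q$, there is $0\le w'\in L^q$ such that
$\|w'\|_q\le\|w\|_q$ and $\int|Uf|^2w\le\|U\|^2\int|f|^2w'$ for all $f\in L^p$. This is the
weighted form of the Marcinkiewicz--Zygmund inequality \cite[Chapter~VI, Section~5]{GR}.
\end{enumerate}

\begin{pro}\label{pro:absorb}
Let $\alpha<\omega_1$ be a limit ordinal. If $E\lesssim Y_\alpha$, then
$Y_\alpha\oplus E\sim Y_\alpha$.
\end{pro}

\begin{proof}
The case $p=2$ is clear. By (a), the dual of $Y_\alpha$ is isomorphic to the corresponding space
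for the conjugate exponent, so by reflexivity we may assume that $p>2$. Put $\cT=\cT_\alpha$, and
let $E=PY_\alpha$ for a bounded projection $P$ on $Y_\alpha$. For a weight $g$, write
$|f|_g=(\int|f|^2g)^{1/2}$.

\smallskip\noindent\textit{Step 1: A space that absorbs $E$.}
Let $w_0=1$, and let $w_{n+1}$ be the mean of the two weights obtained from $w_n$ by applying (c)
to $Q$ and to $PQ$. Then $g=\sum_{n\ge0}2^{-n}w_n$ belongs to $L^q$, we have $g\ge1$, and
\[
|Uf|_g^2\le4\|U\|^2|f|_g^2,\qquad f\in L^p,\ U\in\{Q,PQ\}.
\]
For closed subspaces $E_n\subset L^p(\Omega_\cT)$, let $Z((E_n))$ be the space of sequences
$f_n\in E_n$ for which the norm
\begin{equation}\label{eq:Z}
\max\Bigl\{\Bigl(\sum_n\|f_n\|_p^p\Bigr)^{1/p},\Bigl(\sum_n|f_n|_g^2\Bigr)^{1/2}\Bigr\}
\end{equation}
is finite. Let $Z$ be this space when $E_n=Y_\alpha$ for all $n$. The projection $P$ acts
boundedly on $Z$, coordinatewise, and $|f|_g^2\le\|g\|_q\|f\|_p^2$. Hence
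\[
(e,(f_n))\mapsto\bigl(e+(\Id-P)f_1,\ Pf_1+(\Id-P)f_2,\ Pf_2+(\Id-P)f_3,\ \dots\bigr)
\]
is an isomorphism of $E\oplus Z$ onto $Z$. It now suffices to prove that $Z\lesssim Y_\alpha$, for
then $Y_\alpha\sim Z\oplus G\sim E\oplus Z\oplus G\sim E\oplus Y_\alpha$ for some space $G$.

\smallskip\noindent\textit{Step 2: Reduction to simple weights.}
Choose finite nonempty initial sets $F_n\subset\cT$ so that $g_n=\E(g\mid\eps_t:t\in F_n)$
satisfies $\|g-g_n\|_q\le2^{-n}$. By H\"older's inequality,
\[
\sum_n\bigl||f_n|_g^2-|f_n|_{g_n}^2\bigr|\le\sup_n\|f_n\|_p^2.
\]
So we may replace $|f_n|_g$ by $|f_n|_{g_n}$ in \eqref{eq:Z}, up to equivalence of norms.

Let $\cT'_n$ consist of the roots that lie in $F_n$ and all their successors, and put
$\cT''_n=\cT\setminus\cT'_n$. Then $\rk\cT'_n<\alpha$. Let $\lambda_n$ be the largest ordinal
$\le\rk\cT'_n$ that is zero or a limit. Since $\cT'_n$ is a finite union of thin forests with one
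root each, its nodes of rank at least $\lambda_n$ form a finite initial set. Add these nodes to
$F_n$, without changing $g_n$. Then $\cU_n=\cT'_n\setminus F_n$ is thin of rank $\lambda_n$.

Let $\sigma$ run through the atoms determined by the coordinates in $F_n$, and put
\[
E'_n=\Bigl\{\sum_\sigma\chi_\sigma f_\sigma:\ f_\sigma\in\mathbb R1\oplus Y_{\cU_n}\Bigr\},
\qquad E_n=E'_n\oplus Y_{\cT''_n}.
\]
Every chain of $\cT$ lies in $\cT'_n$ or in $\cT''_n$, so $Y_\alpha\subset E_n$. Therefore $Q$,
applied coordinatewise, is a bounded projection of $Z((E_n))$ onto $Z$. If $f=f'+f''$ with
$f'\in E_n'$ and $f''\in Y_{\cT''_n}$, then $f''$ has mean zero and is independent of
$(f',g_n)$. Hence
\begin{equation}\label{eq:split}
\tfrac13(\|f'\|_p+\|f''\|_p)\le\|f\|_p\le\|f'\|_p+\|f''\|_p,\qquad
|f|_{g_n}^2=|f'|_{g_n}^2+\|g\|_1\|f''\|_2^2.
\end{equation}

\smallskip\noindent\textit{Step 3: Removing the weights.}
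Fix $n$. Let $b$ be the common measure of the atoms $\sigma$, and let $g_n(\sigma)$ be the value
of $g_n$ on $\sigma$. Choose integer powers $a_\sigma$ of $2$ with
\[
\tfrac12\,b\,g_n(\sigma)^q\|g\|_q^{-q}<a_\sigma\le b\,g_n(\sigma)^q\|g\|_q^{-q}.
\]
Then $\sum_\sigma a_\sigma\le1$. Let $\cS_n$ be a new chain $v_0<\dots<v_N$ followed by $\cU_n$,
where $N$ is so large that there are disjoint sets $\Gamma_\sigma$ of measure $a_\sigma$ depending
only on $\eps_{v_1},\dots,\eps_{v_N}$. The forest $\cS_n$ is thin, of rank
$\lambda_n+N+1<\alpha$. Define $J_n\colon E'_n\to Y_{\cS_n}$ by
\[
J_n\Bigl(\sum_\sigma\chi_\sigma f_\sigma\Bigr)
=\eps_{v_0}\sum_\sigma(b/a_\sigma)^{1/p}\chi_{\Gamma_\sigma}f_\sigma.
\]
Then $\|J_nf\|_p=\|f\|_p$ and $\|J_nf\|_2^2=\sum_\sigma b^{2/p}a_\sigma^{1/q}\|f_\sigma\|_2^2$.
Since $2/p+1/q=1$,
\begin{equation}\label{eq:J}
\tfrac12\|g\|_q^{-1}|f|_{g_n}^2\le\|J_nf\|_2^2\le\|g\|_q^{-1}|f|_{g_n}^2.
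\end{equation}
For $y\in Y_{\cS_n}$, let $y_\sigma\in\mathbb R1\oplus Y_{\cU_n}$ be the average of
$\eps_{v_0}y$ over $\Gamma_\sigma$ in the variables $\eps_{v_0},\dots,\eps_{v_N}$. The map
$y\mapsto\eps_{v_0}\sum_\sigma\chi_{\Gamma_\sigma}y_\sigma$ is a projection onto $J_nE'_n$, and it
is contractive for both $\|\cdot\|_p$ and $\|\cdot\|_2$.

\smallskip\noindent\textit{Step 4: Conclusion.}
Let $\cS$ be the disjoint union of all the forests $\cS_n$ and $\cT''_n$, $n\in\mathbb N$. By (b),
\eqref{eq:split} and \eqref{eq:J}, the map $(f'_n+f''_n)_n\mapsto\sum_n(J_nf'_n+f''_n)$, with each
term placed in its own summand, is an isomorphic embedding of $Z((E_n))$ into $Y_\cS$. By (b) and
the projections of Step~3, its range is complemented. The forest $\cS$ is thin of rank $\alpha$,
so it embeds into $\cT$. By Proposition~\ref{pro:AB},
\[
Z\lesssim Z((E_n))\lesssim Y_\cS\lesssim Y_\alpha.\qedhere
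\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
Write $\alpha=\lambda+n$ with $\lambda$ a limit. Any space $E$ with
$Y_\lambda\lesssim E\lesssim Y_\lambda$ is isomorphic to $Y_\lambda$. Indeed,
$E\sim Y_\lambda\oplus G$ with $G\lesssim Y_\lambda$, and Proposition~\ref{pro:absorb} applies. We
saw in the proof of Theorem~\ref{thm:main} that $Y_\lambda\lesssim Y_\alpha\lesssim Y_\lambda$.
Hence $Y_\alpha\sim Y_\lambda$, and $R_\alpha^p=\mathbb R1\oplus Y_\alpha\sim Y_\lambda$ by
Proposition~\ref{pro:absorb}.

Let $Y_\lambda=E_1\oplus E_2$. By Theorem~\ref{thm:main}, the identity factors through one of the
two associated projections, say the one onto $E_1$. Then
$Y_\lambda\lesssim E_1\lesssim Y_\lambda$, so $E_1\sim Y_\lambda$. Thus $R^p_\alpha$ is primary.
The last assertion follows because, by \cite{BRS}, the spaces $R_\alpha^p$ are complemented in
$L^p$ and, for $p\ne2$, form uncountably many isomorphism classes.
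\end{proof}

\end{document}
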